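\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Growth rates, Ulam constants and merges]
      {Growth rates of permutation classes, Ulam constants and merges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Albert conjectured that a Stanley--Wilf limit can be read off a random
permutation: if a permutation class has growth rate $g$, the longest
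subsequence of a random permutation of length $n$ that lies in the class should
have about $2\sqrt{gn}$ points. We prove that for every such class its mean
length lies asymptotically between $\sqrt{gn}$ and $2.49\sqrt{gn}$, and that
the lower constant is best possible. The conjecture therefore holds up to an
absolute factor and fails as stated. The lower bound comes from the Harris
inequality, and the extremal classes are built on expanders. We also prove that
the merge of any two classes with growth rates $g$ and $h$ has growth rate
$(\sqrt g+\sqrt h)^2$, which answers a question of Albert, Pantone and Vatter.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{class} in this paper is an infinite set of permutations, closed under
taking patterns, that omits at least one permutation. Let $\C_n$ denote the
members of length $n$ of a class $\C$, and put
\[
  \gr(\C)\;=\;\lim_{n\to\infty}|\C_n|^{1/n}
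\]
when the limit exists. For the class $\Av(\beta)$ of permutations avoiding one
pattern it exists and is finite \cite{arratia,marcustardos}, and is called the
Stanley--Wilf limit of $\beta$.

Few of these limits are known, and the first unknown one is that of $1324$.
Building on Bevan, Brignall, Elvey Price and Pantone \cite{bbep}, Norton
\cite{norton} bounds it below by $10.412263$ and Brignall \cite{brignall}
bounds it above by $13.167248$; the numerical estimate is $11.600\pm0.003$
\cite{cgzj}. Norton's bound uses the Harris correlation inequality. The upper
bounds since Claesson, Jel\'inek and Steingr\'imsson \cite{cjs} start from a
merge of two simpler classes. We ask what these two tools say about an
arbitrary class, and settle an open problem about each.

The first problem is a conjectured formula for the growth rate. Let $L_\C$ be
the length of a longest subsequence whose pattern lies in $\C$, and let
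$\ell_n$ be its mean over the permutations of length $n$. Put
\[
  \lambda_-(\C)=\liminf_{n\to\infty}\frac{\ell_n}{\sqrt n},\qquad
  \lambda_+(\C)=\limsup_{n\to\infty}\frac{\ell_n}{\sqrt n}.
\]
When the two agree we write $\lambda(\C)$ and speak of the \emph{Ulam constant}
of $\C$. For the increasing permutations it is $2$, by Logan and Shepp
\cite{loganshepp} and Vershik and Kerov \cite{vershikkerov}. Albert
\cite{albert} proved that it exists for every sum closed or skew closed class,
and so for every $\Av(\beta)$. He observed that a first moment gives
$\lambda_+\le e\sqrt{\gr}$, and conjectured that
\begin{equation}\label{eq:albert}
  \lambda(\C)\;=\;2\sqrt{\gr(\C)}
\end{equation}
for every class. We know of no earlier lower bound on $\lambda$ of the order
$\sqrt{\gr}$ that holds in general.

\begin{theorem}\label{thm:main}
Every class $\C$ with a growth rate satisfies
\[
  \sqrt{\gr(\C)}\;\le\;\lambda_-(\C)\;\le\;\lambda_+(\C)\;\le\;
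  \frac{4}{\log 5}\sqrt{\gr(\C)} .
\]
\end{theorem}

Here $4/\log5<2.49$. Every Stanley--Wilf limit is thus determined, within a
factor $6.18$, by an optimisation problem on a random permutation. The factor
does not depend on the pattern, although the limits themselves are typically
superpolynomial in its length \cite{fox,geneson}. The lower bound cannot be
raised.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is a finitely based sum closed class $\C$ with
$\lambda(\C)\le(1+\varepsilon)\sqrt{\gr(\C)}$. In particular
\eqref{eq:albert} is false.
\end{theorem}

The second problem concerns the \emph{merge} $\C\odot\D$, whose members are the
permutations that can be coloured red and blue with the red points forming a
member of $\C$ and the blue points a member of $\D$. Counting coloured
permutations gives
\begin{equation}\label{eq:Mn}
  |(\C\odot\D)_n|\;\le\;M_n\;=\;\sum_{a=0}^n\binom na^2|\C_a|\,|\D_{n-a}|,
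\end{equation}
and hence the upper bound $(\sqrt{\gr(\C)}+\sqrt{\gr(\D)})^2$ on the growth
rate \cite{albert,cjs}. Albert \cite{albert} showed that this bound is attained
when $\C\cap\D$ is finite. Albert, Pantone and Vatter \cite{apv} used
staircases to show that it is attained when each class is sum closed or skew
closed, and asked whether it always is \cite[Question~4]{apv}.

\begin{theorem}\label{thm:merge}
For any two classes, $|(\C\odot\D)_n|\ge M_n\exp(-O(n^{2/3}\log n))$, with a
constant depending on the classes. If both have growth rates then
\[
  \gr(\C\odot\D)\;=\;\Bigl(\sqrt{\gr(\C)}+\sqrt{\gr(\D)}\Bigr)^2 .
\]
\end{theorem}

These theorems do not determine $\gr(\Av(1324))$ or improve its bounds. The
classes of Theorem~\ref{thm:sharp} have large bases, and we have not decided
\eqref{eq:albert} for a single forbidden pattern. Nor do we know the best upper
constant in Theorem~\ref{thm:main}, which lies between $2$ and $4/\log5$.

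Section~\ref{sec:background} collects standard facts on griddings and on the
Poisson model. Section~\ref{sec:harris} proves Theorem~\ref{thm:main}.
Section~\ref{sec:extremal} constructs the classes of Theorem~\ref{thm:sharp}.
Section~\ref{sec:merge} proves Theorem~\ref{thm:merge}, draws two consequences,
and compares the results with known values.

\section{Background}\label{sec:background}

\subsection{Sums and griddings}

The \emph{sum} of two permutations places the second above and to the right of
the first. A class closed under sums has supermultiplicative counts, so it has
a growth rate, and $\gr(\C)\ge|\C_n|^{1/n}$ for every $n\ge1$ \cite{arratia}.

A \emph{gridding} cuts the plot of a permutation into columns and rows, which
may be empty. Prescribe $n_{ij}$ points in the cell of column $i$ and row $j$,
with column totals $c_i$ and row totals $r_j$. A permutation with these counts
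is specified by the interleaving of the cells in each column, the interleaving
in each row, and the pattern in each cell (compare \cite{bevan}). The number of
such permutations is therefore
\begin{equation}\label{eq:grid}
  \frac{\prod_i c_i!}{\prod_{i,j}n_{ij}!}\cdot
  \frac{\prod_j r_j!}{\prod_{i,j}n_{ij}!}\cdot\prod_{i,j}n_{ij}!
  \;=\;\frac{\prod_i c_i!\,\prod_j r_j!}{\prod_{i,j}n_{ij}!}.
\end{equation}

Marcus and Tardos \cite{marcustardos} prove that for each permutation $\beta$
there is a $\kappa$ such that every $s\times s$ zero-one matrix with more than
$\kappa s$ ones contains the permutation matrix of $\beta$. Apply this to the
matrix of occupied cells of a gridding, as in Klazar's contraction argument
\cite{klazar}.

\begin{lemma}[sparsity]\label{lem:MT}
For every class there is a constant $\kappa$ such that no gridding of a member
into $s$ columns and $s$ rows has more than $\kappa s$ occupied cells.
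\end{lemma}

\subsection{The Poisson model}

Let $P_t$ be a Poisson process of intensity $t$ on the unit square. Given that
it has $n$ points, its pattern is uniform among the permutations of length $n$.
Write $\ell(t)=\E L_\C(P_t)$. The sequence $\ell_n$ is non-decreasing and at
most $n$, and $|P_t|$ has exponentially small tails outside
$(1\pm\varepsilon)t$. So for each $\varepsilon\in(0,1)$
\[
  (1-o(1))\,\ell_{\lfloor(1-\varepsilon)t\rfloor}\;\le\;\ell(t)\;\le\;
  \ell_{\lceil(1+\varepsilon)t\rceil}+o(1),
\]
and $\lambda_\pm(\C)$ are the upper and lower limits of $\ell(t)/\sqrt t$.

The class enters through the entire function
\[
  F(t)\;=\;\sum_{n\ge0}\frac{|\C_n|}{n!^2}\,t^n ,
\]
whose $n$th term has two readings. It is the expected number of $n$-point
subsets of $P_t$ with pattern in $\C$. Multiplied by $e^{-t}$, it is the
probability that $P_t$ itself has $n$ points and has its pattern in $\C$.

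\begin{lemma}\label{lem:F}
If $\gr(\C)=g$ then, as $t\to\infty$,
\[
  \log F(t)=(2+o(1))\sqrt{gt}
  \qquad\text{and}\qquad
  \frac{tF'(t)}{F(t)}\ge(1-o(1))\sqrt{gt}.
\]
\end{lemma}

\begin{proof}
For $h>g$ we have $|\C_n|\le Kh^n$ with $K$ constant, so
$F(t)\le Ke^{2\sqrt{ht}}$. By Stirling's formula the term
$n=\lfloor\sqrt{gt}\rfloor$ is $\exp((2+o(1))\sqrt{gt})$. This proves the first
statement. Since $F$ has non-negative coefficients, $\log F$ is convex in
$\log t$. For fixed $\theta\in(0,1)$ it follows that
\[
  \frac{tF'(t)}{F(t)}\;\ge\;\frac{\log F(t)-\log F(\theta t)}{\log(1/\theta)}
  \;=\;\Bigl(\frac{2(1-\sqrt\theta)}{\log(1/\theta)}+o(1)\Bigr)\sqrt{gt},
\]
and the constant tends to $1$ as $\theta\to1$.
\end{proof}

\section{The Harris bound}\label{sec:harris}

Call a function of a finite point set \emph{increasing} if adding a point never
lowers it. Harris' inequality \cite{harris}, in its form for Poisson processes
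\cite[Thm.~20.4]{lastpenrose}, states that
$\E[f_1f_2]\ge\E[f_1]\,\E[f_2]$ for square-integrable increasing functions
$f_1,f_2$ of $P_t$.

Each reading of $F$ bounds $\ell(t)$ on one side. The lower bound below is an
instance of the familiar domination of a hard-core process by a Poisson process
\cite{georgiikuneth}. The upper bound is the device by which Kingman
\cite{kingman} obtained $2.49$ for increasing subsequences.

\begin{proposition}\label{prop:two}
For every class and all $t,u>0$,
\[
  \frac{tF'(t)}{F(t)}\;\le\;\ell(t)\;\le\;\frac{\log F(ut)}{\log(1+u)} .
\]
\end{proposition}

\begin{proof}
Write $L=L_\C(P_t)$, and let $A$ be the event that the pattern of $P_t$ lies in
$\C$. The function $L$ is increasing and at most $|P_t|$. The function
$-\mathbf 1_A$ is increasing because $\C$ is closed under taking patterns.
Harris' inequality gives
\[
  \E[L\,\mathbf 1_A]\;\le\;\ell(t)\,\PP(A).
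\]
On $A$ the longest subsequence is the whole process, so the left side is
$\E[\,|P_t|\,\mathbf 1_A]=e^{-t}tF'(t)$. Since $\PP(A)=e^{-t}F(t)$, this is the
lower bound.

Every subset of a longest subsequence also has its pattern in $\C$. Hence
$(1+u)^L$ is at most the sum of $u^{|S|}$ over all subsets $S\subseteq P_t$
with pattern in $\C$. That sum has mean $F(ut)$, and Jensen's inequality gives
$(1+u)^{\ell(t)}\le F(ut)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u=4$ in Proposition~\ref{prop:two} and apply Lemma~\ref{lem:F} to both
sides.
\end{proof}

\section{The extremal classes}\label{sec:extremal}

To keep $\lambda$ small we give each cell of a grid a quota, within which any
points may be used. A longest subsequence then gains nothing from the number of
ways to meet a quota, while the growth rate does.
Section~\ref{sec:quotas} expresses both quantities in terms of the quotas.
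Section~\ref{sec:matrix} chooses the quotas.

\subsection{Quotas}\label{sec:quotas}

\begin{definition}
A \emph{quota matrix} is a $p\times p$ matrix $q$ with entries in $[0,1]$ and
largest entry $1$. For an integer $m\ge1$, let $\B_m$ be the set of
permutations having a $p\times p$ gridding with at most $m^2q_{ij}$ points in
each cell $(i,j)$. Its members are called \emph{blocks}, and $\C_m(q)$ is the
set of sums of blocks. Let $\Lambda(q)$ be the least constant such that
\begin{equation}\label{eq:Lambda}
  \sum_{i,j}\min(q_{ij},\,x_iy_j)\;\le\;
  \Lambda(q)\Bigl(\sum_i x_i\Bigr)^{1/2}\Bigl(\sum_j y_j\Bigr)^{1/2}
  \qquad\text{for all }x,y\in[0,\infty)^p .
\end{equation}
\end{definition}

A block has at most $p^2m^2$ points, and every permutation with at most $m^2$
points is a block. Patterns of blocks are blocks, so $\C_m(q)$ is a sum closed
class.

It is also finitely based. A minimal permutation outside it is sum
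indecomposable. Deleting a vertex that does not disconnect the inversion graph
leaves a sum indecomposable member of the class, which is a block. So basis
elements have at most $p^2m^2+1$ points.

\begin{proposition}[the Ulam constant]\label{prop:ulam}
$\displaystyle\limsup_{m\to\infty}\lambda_+(\C_m(q))/m\;\le\;\Lambda(q)$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,\tfrac12)$ and take $m$ so large that
\begin{equation}\label{eq:mlarge}
  m>17p^2/\varepsilon
  \qquad\text{and}\qquad
  \varepsilon m\log(1+\varepsilon)>4 .
\end{equation}
Write $\C=\C_m(q)$ and $\Lambda=\Lambda(q)$. Rescale $P_t$ to a process of
intensity one on $[0,T]^2$, where $T=\sqrt t\to\infty$, and let $L$ be the
length of its longest subsequence in $\C$.

We begin with a crude bound. Choosing the sizes of the blocks and then their
patterns gives $|\C_n|\le(2p^2m^2)^n$. So for $n\ge8pmT$
\[
  \PP(L\ge n)\;\le\;\frac{|\C_n|\,T^{2n}}{n!^2}\;\le\;
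  \Bigl(\frac{2e^2p^2m^2T^2}{n^2}\Bigr)^n\;\le\;4^{-n}.
\]
Values of $L$ beyond $8pmT$ therefore contribute $o(1)$ to the mean. It
suffices to bound $L$ with probability tending to one, assuming $L<8pmT$.

Let $X$ be a longest subsequence, written as a sum of as few blocks as
possible. Any two consecutive blocks then hold more than $m^2$ points together,
so there are at most $16pT/m+1$ blocks. For large $T$ this is at most
$b=\lceil\varepsilon T/p\rceil$, by \eqref{eq:mlarge}. Add empty blocks to make
exactly $b$. Their griddings are given by dividers
\[
  0=\xi_0\le\dots\le\xi_{pb}=T,\qquad 0=\eta_0\le\dots\le\eta_{pb}=T,
\]
the $k$th block using the $k$th group of $p$ intervals on each axis.

Enlarge each interval $[\xi_{i-1},\xi_i]$ to
$[\lfloor\xi_{i-1}\rfloor,\lfloor\xi_i\rfloor+1]$, and do the same on the other
axis. Call the resulting system of $p^2b$ rectangles, each with its quota, a
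\emph{frame}. On each axis the enlarged intervals have total length at most
$T+pb$. A frame is determined by two weakly increasing sequences of integers,
so for large $T$ there are at most $2^{2(T+pb)}\le e^{3T}$ frames.

Fix a frame, and call a rectangle \emph{small} if its area is less than its
quota. Let $A$ be the sum of the areas of the small rectangles, and $Q$ the sum
of the quotas of the others. Then $A+Q$ is the sum over all rectangles of the
smaller of area and quota. Apply \eqref{eq:Lambda} to each block, with the side
lengths divided by $m$, and sum by the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:AQ}
  A+Q\;\le\;\Lambda m\,(T+pb).
\end{equation}
The number $N$ of points of the process in the union of the small rectangles is
Poisson with mean at most $A$. Hence
$\E(1+\varepsilon)^N\le e^{\varepsilon A}\le
(1+\varepsilon)^{(1+\varepsilon)A}$, and by Markov's inequality and
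\eqref{eq:mlarge}
\[
  \PP\bigl(N\ge(1+\varepsilon)A+\varepsilon mT\bigr)\;\le\;
  (1+\varepsilon)^{-\varepsilon mT}\;\le\;e^{-4T}.
\]
With probability at least $1-e^{-T}$ this event occurs for no frame. In the
frame of $X$ we have $|X|\le Q+N$, so \eqref{eq:AQ} gives
\[
  L\;\le\;(1+\varepsilon)\Lambda m\,(T+pb)+\varepsilon mT .
\]
Since $pb/T\to\varepsilon$, we conclude that
$\lambda_+(\C)\le m\bigl((1+\varepsilon)^2\Lambda+\varepsilon\bigr)$.
\end{proof}

\begin{proposition}[the growth rate]\label{prop:growth}
Let $f$ be a $p\times p$ matrix of rationals with $0\le f_{ij}\le q_{ij}$, all
of whose row and column sums equal $w>0$. As $m\to\infty$ through values for
which $m^2f$ is an integer matrix,
\[
  \log\frac{\gr(\C_m(q))}{m^2}\;\ge\;
  2\log w-1-\frac1{pw}\sum_{i,j}f_{ij}\log f_{ij}-o(1),
\]
where $0\log0=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:grid} there are $((m^2w)!)^{2p}/\prod_{i,j}(m^2f_{ij})!$
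permutations with exactly $m^2f_{ij}$ points in each cell $(i,j)$. All are
blocks of length $pm^2w$. The class is sum closed, so its growth rate is at
least the $(pm^2w)$th root of their number. Stirling's formula gives the stated
bound.
\end{proof}

\subsection{The matrix}\label{sec:matrix}

We use the quotas $1,\frac14,\frac19,\dots$ equally often in every row and
column. The difficulty is that \eqref{eq:Lambda} must hold for arbitrarily
uneven widths and heights. We meet it by placing the cells of each quota along
an expander.

Let $\rho\ge2$ be an integer, put $R=\rho^2$, and take a prime
$p\equiv1\pmod R$. Let $K_1,\dots,K_R$ be the cosets of the subgroup of $R$th
powers in $\mathbb F_p^\times$. Each has $d=(p-1)/R$ elements. Index the rows
and columns by $\mathbb F_p$ and set
\begin{equation}\label{eq:q}
  q_{ij}=r^{-2}\quad\text{if }j-i\in K_r,\qquad q_{ii}=0 .
\end{equation}

Let $A_r$ be the zero-one matrix of the condition $j-i\in K_r$, let $J$ be the
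all-ones matrix, and put $B_r=A_r-(d/p)J$. This is a circulant matrix. Its
eigenvalues are $0$ and the sums $\sum_{k\in K_r}e^{2\pi\mathrm{i}ak/p}$ for
$a\ne0$. Expanding the indicator of $K_r$ in multiplicative characters writes
each such sum as an average of $R$ Gauss sums multiplied by roots of unity. A
Gauss sum has modulus $1$ or $\sqrt p$, so the operator norm satisfies
\begin{equation}\label{eq:norm}
  \|B_r\|\;\le\;\sqrt p .
\end{equation}

The expander mixing lemma \cite{alonchung} turns such a bound into an estimate
for bilinear forms. The next lemma extends it to the truncated products in
\eqref{eq:Lambda}.

\begin{lemma}[truncated mixing]\label{lem:mix}
For any real $p\times p$ matrix $B$, any $c>0$ and any $x,y\in[0,\infty)^p$,
\[
  \Bigl|\sum_{i,j}B_{ij}\min(c,\,x_iy_j)\Bigr|\;\le\;
  \sqrt c\,\|B\|\Bigl(\sum_i x_i\Bigr)^{1/2}\Bigl(\sum_j y_j\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
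By continuity we may assume all coordinates positive. Let $\mu$ be the Cauchy
distribution with characteristic function $e^{-|v|/2}$. For $z>0$,
\[
  \min(c,z)\;=\;\sqrt{cz}\;e^{-|\log(z/c)|/2}
  \;=\;\sqrt c\int z^{1/2+\mathrm{i}\theta}\,c^{-\mathrm{i}\theta}\,d\mu(\theta).
\]
Put $z=x_iy_j$ and sum against $B_{ij}$. For each $\theta$ the integrand is, up
to a factor of modulus one, the bilinear form of $B$ on the vectors
$(x_i^{1/2+\mathrm{i}\theta})$ and $(y_j^{1/2+\mathrm{i}\theta})$. These have
Euclidean norms $(\sum x_i)^{1/2}$ and $(\sum y_j)^{1/2}$, and $\mu$ has total
mass one.
\end{proof}

\begin{lemma}\label{lem:Lambda}
The matrix \eqref{eq:q} has $\Lambda(q)\le2d+R\sqrt p$.
\end{lemma}

\begin{proof}
Writing $A_r=(d/p)J+B_r$, the left side of \eqref{eq:Lambda} becomes
\[
  \frac dp\sum_{i,j}\sum_{r=1}^R\min(r^{-2},x_iy_j)\;+\;
  \sum_{r=1}^R\sum_{i,j}(B_r)_{ij}\min(r^{-2},x_iy_j).
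\]
Put $S=(\sum x_i)^{1/2}(\sum y_j)^{1/2}$. By Lemma~\ref{lem:mix} and
\eqref{eq:norm}, the second term is at most $R\sqrt p\,S$. For the first, note
that for $z\ge0$
\[
  \sum_{r=1}^R\min(r^{-2},z)\;\le\;\int_0^\infty\min(v^{-2},z)\,dv\;=\;2\sqrt z .
\]
The first term is thus at most $(2d/p)(\sum\sqrt{x_i})(\sum\sqrt{y_j})$, which
is at most $2dS$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Proposition~\ref{prop:growth} to the matrix \eqref{eq:q} with
$f_{ij}=\min(q_{ij},\rho^{-2})$. Put $f_r=\min(r^{-2},\rho^{-2})$ and
$\nu=\sum_{r=1}^Rf_r$, so that $w=d\nu$. As $\rho\to\infty$, comparison with
integrals gives
\[
  \rho\nu\;\longrightarrow\;1+\int_1^\infty\frac{dv}{v^2}\;=\;2,
  \qquad
  \rho\sum_{r=1}^Rf_r\log(\rho^2f_r)\;\longrightarrow\;
  -\int_1^\infty\frac{2\log v}{v^2}\,dv\;=\;-2 .
\]
Neither expression involves $p$. Hence, uniformly in $p$,
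\[
  \frac1{pw}\sum_{i,j}f_{ij}\log f_{ij}\;=\;\frac1\nu\sum_{r=1}^Rf_r\log f_r
  \;=\;-2\log\rho-1+o(1),
\]
and the bound of Proposition~\ref{prop:growth} is
\[
  2\log\frac{2d}{\rho}-1+2\log\rho+1+o(1)\;=\;\log(4d^2)+o(1).
\]

Let $\delta\in(0,1)$. Fix $\rho$ so large that this last error is smaller than
$\delta$ in absolute value. By Dirichlet's theorem we may then fix $p$ so large
that $R\sqrt p\le\delta d$. For every sufficiently large multiple $m$ of $R!$,
Propositions~\ref{prop:ulam} and~\ref{prop:growth} and Lemma~\ref{lem:Lambda}
give
\begin{equation}\label{eq:final}
  \lambda(\C_m(q))\;\le\;(2+2\delta)\,dm,
  \qquad
  \sqrt{\gr(\C_m(q))}\;\ge\;2e^{-\delta}dm .
\end{equation}
The ratio is at most $(1+\delta)e^\delta$, which tends to $1$ as $\delta\to0$.
\end{proof}

\section{The merge}\label{sec:merge}

\subsection{The shifted shuffle}

The sum $M_n$ counts a permutation once for each of its colourings, so we need
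many coloured permutations whose colouring can nearly be recovered. By
Lemma~\ref{lem:MT} each colour occupies few cells of a fine grid. A small
vertical shift of one colour then puts almost every point in a cell that the
other colour does not use.

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $\kappa$ serve both classes in Lemma~\ref{lem:MT}. Choose $a$ to maximise
the summand of \eqref{eq:Mn}, and put
\[
  b=n-a,\qquad s=\lceil n^{2/3}\rceil,\qquad H=\lceil n^{1/3}\rceil .
\]
Fix a division of $\{1,\dots,a\}$ into $s$ intervals of sizes
$\lfloor a/s\rfloor$ or $\lceil a/s\rceil$. Applied to positions and to values,
it gives every $\sigma\in\C_a$ a gridding with $s$ columns and $s$ rows. Grid
every $\tau\in\D_b$ in the same manner.

For $0\le h<H$, an \emph{$h$-shuffle} of $\sigma$ and $\tau$ is a coloured
permutation with $s$ columns and $s+h$ rows, formed as follows. Column $i$ is
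any interleaving, by position, of column $i$ of $\sigma$ with column $i$ of
$\tau$. Row $j$ is any interleaving, by value, of row $j-h$ of $\sigma$ with
row $j$ of $\tau$, a row that does not exist being empty. The points of
$\sigma$ are red and those of $\tau$ are blue.

First we count the shuffles. At least $2s-H$ of the columns and rows draw on
both permutations, so there are at least $\gamma^{2s-H}$ $h$-shuffles, where
\[
  \gamma\;=\;\binom{\lfloor a/s\rfloor+\lfloor b/s\rfloor}{\lfloor a/s\rfloor}.
\]
The function $\mathcal E(x,y)=(x+y)\log(x+y)-x\log x-y\log y$ is homogeneous of
degree one. For integers $x,y\in[0,n]$ it differs from $\log\binom{x+y}x$ by
$O(\log n)$, and rounding its arguments also changes it by $O(\log n)$. Hence
$\log\gamma=s^{-1}\log\binom na+O(\log n)$. Since $\binom na\le2^n$,
\begin{equation}\label{eq:shuffles}
  \gamma^{2s-H}\;\ge\;\binom na^2\exp\bigl(-O(s\log n+Hn/s)\bigr).
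\end{equation}

Next we choose the shift. Call a cell \emph{shared} if it contains points of
both colours. Which points lie in shared cells depends only on $\sigma$, $\tau$
and $h$. A point in column $i$ of $\sigma$ lies in a shared cell for at most as
many values of $h$ as $\tau$ has occupied cells in its column $i$. That column
of $\sigma$ has at most $\lceil a/s\rceil$ points, and $\tau$ has at most
$\kappa s$ occupied cells in all. Summed over $h$, the number of red points in
shared cells is therefore at most $\kappa s\lceil a/s\rceil\le\kappa(a+s)$.

For blue points the corresponding bound is $\kappa(b+s)$, and the two bounds
add to at most $3\kappa n$. So each pair $(\sigma,\tau)$ has a shift
$h(\sigma,\tau)$ for which at most $3\kappa n/H$ points lie in shared cells.
Let $\mathcal S$ consist of the $h(\sigma,\tau)$-shuffles of all the pairs.
Then $|\mathcal S|\ge|\C_a|\,|\D_b|\,\gamma^{2s-H}$.

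Finally we forget the colours. To recover a member of $\mathcal S$ from its
underlying permutation, it is enough to specify three things.
\begin{enumerate}
\item The shift, in at most $H$ ways. With $a$ and $b$ it fixes the grid lines.
\item Whether each occupied cell is red, blue or shared. At most $2\kappa s$
cells are occupied, so there are at most $3^{2\kappa s}$ choices.
\item The colours of the points in shared cells, in at most $2^{3\kappa n/H}$
ways.
\end{enumerate}
Every underlying permutation lies in $\C\odot\D$, so
\[
  |(\C\odot\D)_n|\;\ge\;
  \frac{|\C_a|\,|\D_b|\,\gamma^{2s-H}}{H\,3^{2\kappa s}\,2^{3\kappa n/H}}
  \;\ge\;M_n\exp\bigl(-O(n^{2/3}\log n)\bigr),
\]
by \eqref{eq:shuffles} and the choice of $a$.

Now suppose the growth rates $g_1$ of $\C$ and $g_2$ of $\D$ exist. Then
$|\C_a|\,|\D_{n-a}|=g_1^{\,a}g_2^{\,n-a}e^{o(n)}$ uniformly in $a$. Up to a
factor $e^{o(n)}$, the sum $M_n$ is thus the square of the largest term in the
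binomial expansion of $(\sqrt{g_1}+\sqrt{g_2})^n$. This gives the growth rate.
\end{proof}

\subsection{Consequences}

Albert, Pantone and Vatter end their paper with a test case that their methods
do not reach. It is the merge of $\Av(21)$ with the class of permutations
having at most one descent, and they determine its basis \cite{apv}. The two
classes have growth rates $1$ and $2$, so Theorem~\ref{thm:merge} gives the
value they proposed.

\begin{corollary}
$\gr(\Av(4321,\,321654,\,421653,\,431652,\,521643,\,531642))=3+2\sqrt2$.
\end{corollary}

Merges also interpolate between the extremal classes and the conjectured ratio.

\begin{corollary}
The closure of the set of ratios $\lambda(\C)/\sqrt{\gr(\C)}$, over sum closed
classes $\C$, contains the interval $[1,2]$.
\end{corollary}

\begin{proof}
For sum closed $\C$ and $\D$ the merge is sum closed, and
$\lambda(\C\odot\D)=\lambda(\C)+\lambda(\D)$. The upper bound here is
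immediate. For the lower bound, cut the unit square into $s^2$ equal boxes.
Take a longest subsequence from $\C$ in each of the $s$ diagonal boxes, and one
from $\D$ in each of the $s-1$ boxes just above them. This gives
$\lambda(\C)+(1-1/s)\lambda(\D)$, and $s$ is arbitrary.

Now take $\C$ as in \eqref{eq:final}, with growth rate $g$ as large as we
please, and merge it with $j$ copies of $\Av(21)$. The ratio becomes
$(\lambda(\C)+2j)/(\sqrt g+j)$. As $j$ increases from $0$, this moves from near
$1$ towards $2$ in steps of at most $1/\sqrt g$.
\end{proof}

\subsection{Controls}

The class avoiding $k\cdots21$ has growth rate $(k-1)^2$ \cite{regev} and Ulam
constant $2(k-1)$. Its ratio $2$ lies within the range of
Theorem~\ref{thm:main}. The merge of $\Av(21)$ with $\Av(12)$ has growth rate
$4$ by Atkinson's enumeration \cite{atkinson}, as Theorem~\ref{thm:merge}
requires.

For the $1\times1$ quota matrix, $\C_m(q)$ consists of the sums of permutations
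of length at most $m^2$, and $\Lambda(q)=1$. Propositions~\ref{prop:ulam}
and~\ref{prop:growth} give $\lambda\le(1+o(1))m$ and $\gr\ge(1-o(1))m^2/e$. The
ratio is at most $\sqrt e+o(1)<2$, so this simple family already refutes
\eqref{eq:albert}. The expanders are needed only to bring the ratio down to
$1$.

The two estimates in \eqref{eq:final} were obtained independently, one from a
spectral bound and one from a count of griddings. Theorem~\ref{thm:main}
forbids the leading constant of the first from being smaller than that of the
second. Both equal $2$.

\begin{thebibliography}{99}

\bibitem{albert} M. H. Albert, \emph{On the length of the longest subsequence
avoiding an arbitrary pattern in a random permutation}, Random Structures
Algorithms \textbf{31} (2007), 227--238.

\bibitem{apv} M. Albert, J. Pantone and V. Vatter, \emph{On the growth of
merges and staircases of permutation classes}, Rocky Mountain J. Math.
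\textbf{49} (2019); arXiv:1608.06969.

\bibitem{alonchung} N. Alon and F. R. K. Chung, \emph{Explicit construction of
linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{arratia} R. Arratia, \emph{On the Stanley--Wilf conjecture for the
number of permutations avoiding a given pattern}, Electron. J. Combin.
\textbf{6} (1999), N1.

\bibitem{atkinson} M. D. Atkinson, \emph{Permutations which are the union of an
increasing and a decreasing subsequence}, Electron. J. Combin. \textbf{5}
(1998), R6.

\bibitem{bevan} D. Bevan, \emph{Growth rates of permutation grid classes, tours
on graphs, and the spectral radius}, Trans. Amer. Math. Soc. \textbf{367}
(2015), 5863--5889.

\bibitem{bbep} D. Bevan, R. Brignall, A. Elvey Price and J. Pantone, \emph{A
structural characterisation of $\Av(1324)$ and new bounds on its growth rate},
European J. Combin. \textbf{88} (2020), 103115.

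\bibitem{brignall} R. Brignall, \emph{Shuffle automata and the growth of
1324-avoiding permutations}, arXiv:2610.02535.

\bibitem{cjs} A. Claesson, V. Jel\'inek and E. Steingr\'imsson, \emph{Upper
bounds for the Stanley--Wilf limit of 1324 and other layered patterns},
J. Combin. Theory Ser. A \textbf{119} (2012), 1680--1691.

\bibitem{cgzj} A. R. Conway, A. J. Guttmann and P. Zinn-Justin,
\emph{1324-avoiding permutations revisited}, Adv. in Appl. Math. \textbf{96}
(2018), 312--333.

\bibitem{fox} J. Fox, \emph{Stanley--Wilf limits are typically exponential},
arXiv:1310.8378.

\bibitem{geneson} J. Geneson, \emph{Typical growth of the F\"uredi--Hajnal and
Stanley--Wilf limits}, arXiv:2610.02707.

\bibitem{georgiikuneth} H.-O. Georgii and T. K\"uneth, \emph{Stochastic
comparison of point random fields}, J. Appl. Probab. \textbf{34} (1997),
868--881.

\bibitem{harris} T. E. Harris, \emph{A lower bound for the critical probability
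in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56}
(1960), 13--20.

\bibitem{kingman} J. F. C. Kingman, \emph{Subadditive ergodic theory}, Ann.
Probab. \textbf{1} (1973), 883--909.

\bibitem{klazar} M. Klazar, \emph{The F\"uredi--Hajnal conjecture implies the
Stanley--Wilf conjecture}, Formal Power Series and Algebraic Combinatorics
(Moscow, 2000), Springer, 2000, 250--255.

\bibitem{lastpenrose} G. Last and M. Penrose, \emph{Lectures on the Poisson
Process}, Cambridge University Press, 2018.

\bibitem{loganshepp} B. F. Logan and L. A. Shepp, \emph{A variational problem
for random Young tableaux}, Adv. Math. \textbf{26} (1977), 206--222.

\bibitem{marcustardos} A. Marcus and G. Tardos, \emph{Excluded permutation
matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A
\textbf{107} (2004), 153--160.

\bibitem{norton} C. C. Norton, \emph{A new lower bound for the growth rate of
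$\Av(1324)$}, arXiv:2608.20292.

\bibitem{regev} A. Regev, \emph{Asymptotic values for degrees associated with
strips of Young diagrams}, Adv. Math. \textbf{41} (1981), 115--136.

\bibitem{vershikkerov} A. M. Vershik and S. V. Kerov, \emph{Asymptotics of the
Plancherel measure of the symmetric group and the limiting form of Young
tableaux}, Soviet Math. Dokl. \textbf{18} (1977), 527--531.

\end{thebibliography}

\end{document}
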